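\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\field}{\boldsymbol{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Id}{Id}

\keywords{Formal loops, commutative automorphic loops, Lie triple systems}
\subjclass[2020]{20N05, 17A40}

\begin{document}
\title[A short proof of Lie's correspondence]{A Short Proof of Lie's Correspondence for Commutative Automorphic Formal Loops}
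\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lie's correspondence and of the Baker-Campbell-Hausdorff formula for commutative automorphic formal loops, both due to Grishkov and P\'erez-Izquierdo. In exponential coordinates, the product of such a loop is the odd part of $\frac12\log(e^{2x}e^{2y})$.
\end{abstract}
\maketitle

\section{Introduction}

A loop is a set with a product and a unit element in which multiplication by any fixed element, on either side, is bijective. Groups are the associative loops. Malcev \cite{Ma55} began to extend Lie theory to analytic loops, and Mikheev and Sabinin \cite{MiSa87} found the tangent structure of an arbitrary local analytic loop. Mostovoy and P\'erez-Izquierdo \cite{MP10} developed the algebraic version of this theory, in terms of formal loops and non-associative Hopf algebras. The general tangent structure has infinitely many operations, so for a given variety of loops one looks for a more economical description.

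A loop is \emph{automorphic} \cite{BP56} if every composition of multiplication operators and their inverses that fixes the unit is an automorphism. Grishkov and P\'erez-Izquierdo \cite{GP18} showed that in the commutative case one ternary operation suffices. They call a vector space $T$ with a trilinear product a \emph{commutative automorphic Lie triple system} if
\begin{enumerate}
\item[(T1)] $[a,b,c]=-[b,a,c]$,
\item[(T2)] $[a,b,c]+[b,c,a]+[c,a,b]=0$, and
\item[(T3)] each map $R_{a,b}\colon c\mapsto[c,a,b]$ is a derivation of the triple product.
\end{enumerate}
Their result, in which there is no restriction on dimension, is the following.

\begin{theorem*}[\cite{GP18}]
Over a field of characteristic zero, passing to the tangent algebra is an equivalence from the category of commutative automorphic formal loops to the category of commutative automorphic Lie triple systems.
\end{theorem*}

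We give a new proof of this theorem. It also shows that, in exponential coordinates, the product of the loop is
\begin{equation}\label{eq:sym}
x*y=\tfrac14\bigl(\log(e^{2x}e^{2y})+\log(e^{2y}e^{2x})\bigr).
\end{equation}
The right-hand side is a Lie series with terms of odd degree only, and $[[a,b],c]$ is to be read as $[a,b,c]$. The explicit Baker-Campbell-Hausdorff formula of \cite{GP18}, with generating function
\[
\frac{(e^{2s}-e^{2t})(s+t)}{2(e^{2(s+t)}-1)},
\]
follows from \eqref{eq:sym} by multiplying two $2\times2$ matrices (Theorem~\ref{thm:bch}).

The only earlier proof known to us is that of \cite{GP18}. It linearizes theorems on automorphic loops and Bruck loops, notably those of \cite{JKV11}, and then twists the product of the non-associative enveloping algebra of $T$. The automorphic law is checked through a chain of Hopf algebra identities, and commutativity by a double induction in a Poincar\'e-Birkhoff-Witt basis built on a basis of the free $2$-generated system. We need none of these steps. Here the automorphic law comes from the stabilizer of a point in a group action, and commutativity is visible in \eqref{eq:sym}. Apart from the definitions of \cite{MP10}, we use only the classical Baker-Campbell-Hausdorff theorem and the standard embedding of a Lie triple system in a Lie algebra.

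Several ingredients come from earlier work, although we prove them all. The splitting of a left multiplication into a Bruck translation and an automorphism $\phi_x$ is the starting point of \cite{GP18}, following \cite{JKV11}. The operation $(gh^2g)^{1/2}$ behind Bruck translations goes back to Bruck and Glauberman \cite{Gl64}; see \cite{Na02} for the corresponding series. From \cite{GP18} we also take the derivation of (T3) (Theorem~2.11 there), the value of $\phi_x$ on $T$ (Lemma~4.1), and the idea of computing the coefficients with matrices. Our Lemma~\ref{lem:powers} is part of their Lemma~3.2 and the comment after it, and our Lemma~\ref{lem:metabelian} is a Lie algebra form of their Corollary~3.9, with a shorter proof. What is new is the direct route to exponential coordinates in Section~\ref{sub:exp} and the integration by means of \eqref{eq:sym}. Remark~\ref{rem:baer} relates this formula to work of Baer, Greer and Kurlin.

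In Section~\ref{sec:loops} we show that a commutative automorphic formal loop is recovered from its tangent algebra by a universal series. Section~\ref{sec:triples} contains two lemmas on triple systems. In Section~\ref{sec:integration} the first lemma shows that the series always satisfies the automorphic law, and the second that it is commutative. Section~\ref{sec:bch} computes its coefficients.

\subsection{Notation.}
The base field $\field$ has characteristic zero. A \emph{test algebra} is a finite-dimensional commutative associative algebra $A=\field\oplus N$ with $N$ a nilpotent ideal. For a vector space $V$ we put $V_A:=V\otimes A$ and $V_N:=V\otimes N$. All series evaluated on $V_N$ are finite sums. The symbols $\ep_i$ denote commuting parameters with $\ep_i^2=0$; adjoining finitely many of them to a test algebra gives another one. In a Lie algebra we write $X:=\ad x$ and $Y:=\ad y$. \emph{Graded} means $\mathbb Z/2$-graded.

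\section{Commutative automorphic formal loops and their tangent algebras}
\label{sec:loops}

\subsection{Formal loops, Hopf algebras and points.}
We recall the setting of \cite[Section~2]{MP10}. The symmetric algebra $\field[T]$ is a coalgebra whose space of primitive elements is $T$. Let $\Delta$ be its comultiplication and $\pi_T$ the projection onto $T$. A \emph{formal map} is a linear map $\field[T]\to T'$ that vanishes at $1$. It lifts along $\pi_{T'}$ to a unique coalgebra morphism $\field[T]\to\field[T']$. A \emph{formal loop} on $T$ is a formal map $\field[T]\otimes\field[T]\to T$ that restricts to $\pi_T$ on each factor. Its lift is a unital, non-associative product on $\field[T]$, and the resulting bialgebra $H$ is the \emph{Hopf algebra} of the loop. Morphisms of formal loops are the formal maps whose lifts are algebra homomorphisms. Left multiplication by $u$ in $H$ is denoted by $L_u$.

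The group-like elements of $\field[T]_A$ are the exponentials $\gamma(x)$, $x\in T_N$, computed in the symmetric algebra; indeed, the logarithm of a group-like element is primitive. Clearly $\pi_T\gamma(x)=x$. Since coalgebra morphisms preserve group-like elements, a formal map acts on $T_N$, as a power series $\sum_{n\ge1}f_n(x,\dots,x)$ with $f_n$ multilinear. In particular, a formal loop gives a product on $T_N$ by
\[
\gamma(x\cdot y)=\gamma(x)\gamma(y).
\]
This is a loop with unit $0$, because $x\cdot y=x+y+(\text{mixed terms})$ and $N$ is nilpotent.

The monomial $a_1\cdots a_n\in\field[T]$ is the coefficient of $\ep_1\cdots\ep_n$ in $\gamma(\sum\ep_ia_i)$. Hence \emph{multilinear identities on $\field[T]$ can be tested on group-like elements}. We may therefore identify formal maps and formal loops with their power series.

\begin{definition}\label{def:ca}
A formal loop $(T,\cdot)$ is \emph{commutative automorphic} if, for every test algebra, the loop $T_N$ is commutative and the maps
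\[
l(x,y)\colon z\mapsto(x\cdot y)\backslash(x\cdot(y\cdot z))\qquad(x,y\in T_N)
\]
are automorphisms of it. Here $\backslash$ is left division.
\end{definition}

Testing on group-like elements shows that this agrees with \cite[Definition~2.1]{GP18}. It also shows that $H$ is then commutative and that
\begin{equation}\label{eq:inner}
L_{gh}^{-1}L_gL_h\ \text{ is an algebra automorphism of $H_A$ for all group-like } g,h\in H_A.
\end{equation}

\subsection{Graded Lie algebras and the product $x*y$.}\label{sub:star}
By the Baker-Campbell-Hausdorff theorem \cite[Chapter~II, \S6]{Bo72},
\[
Z(x,y):=\log(e^xe^y)=x+y+\tfrac12[x,y]+\tfrac1{12}(X^2y+Y^2x)+\cdots
\]
is a Lie series with rational coefficients. For any Lie algebra $\g$, the symbols $e^u$, $u\in\g_N$, form a group $G$ with $e^ue^v=e^{Z(u,v)}$, and $e^ue^ve^{-u}=e^{e^{\ad u}v}$.

Let $\g=\g_0\oplus T$ be graded. Its odd part $T$, with the product $[a,b,c]:=[[a,b],c]$, is a \emph{Lie triple system}. Changing the sign of odd elements gives an automorphism $\sigma$ of $G$. The elements inverted by $\sigma$ are exactly the $e^{2y}$ with $y\in T_N$. So $G$ acts on $T_N$ by the rule
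\[
e^{2(g\circ y)}=g\,e^{2y}\sigma(g)^{-1}.
\]

\begin{lemma}\label{lem:action}
Let $x,y\in T_N$.
\begin{enumerate}
\item The stabilizer of $0$ consists of the $e^d$ with $d\in(\g_0)_N$, and $e^d\circ y=e^{\ad d}y$.
\item If $z=e^x\circ y$, then $e^xe^y=e^ze^d$ for some $d\in(\g_0)_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g\circ0=0$ if and only if $\sigma(g)=g$, and such a $g$ acts by conjugation. This gives (1). Since $e^y\circ0=y$ and $e^z\circ0=z$, the element $e^{-z}e^xe^y$ fixes $0$. This gives (2).
\end{proof}

For $x,y\in T_N$ define
\begin{equation}\label{eq:star}
x*y:=e^x\circ(\cosh(X)y)=\tfrac12\log\bigl(e^xe^{2\cosh(X)y}e^x\bigr).
\end{equation}
This is a Lie series that does not depend on $\g$. It changes sign when $(x,y)$ is replaced by $(-x,-y)$, so all its terms have odd degree. Written with left-normed brackets, it is therefore a series of iterated triple products. Moreover, $x*0=x=0*x$. Thus \emph{every Lie triple system $T$ carries a formal loop $(T,*)$, and linear maps that preserve the triple product preserve $*$.}

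\subsection{The tangent Lie triple system.}
For the rest of this section, $H$ is the Hopf algebra of a commutative automorphic formal loop $(T,\cdot)$, and $\dd$ is the Lie algebra of those derivations of the algebra $H$ that preserve $T$. For $a,b,c\in T$ put
\[
[a,b,c]:=a(bc)-b(ac)=[L_a,L_b](c).
\]

\begin{proposition}\label{prop:tangent}
With this product $T$ satisfies \textup{(T1)--(T3)}. Moreover, $\dd\oplus L_T$ is a graded Lie subalgebra of $\Endo(H)$, and $[[L_a,L_b],L_c]=L_{[a,b,c]}$.
\end{proposition}
\begin{proof}
Since $a$ is primitive, $L_a$ is a coderivation:
\begin{equation}\label{eq:coder}
\Delta L_a=(L_a\otimes\Id+\Id\otimes L_a)\Delta.
\end{equation}
So $[L_a,L_b]$ is a coderivation too. It kills $1$, hence it preserves primitive elements, and $[a,b,c]\in T$. Axiom (T1) is clear, and (T2) follows from commutativity.

For $g=1+\ep_1a$ and $h=1+\ep_2b$, the automorphism \eqref{eq:inner} is $\Id-\ep_1\ep_2D_{a,b}$, where $D_{a,b}:=L_{ab}-L_aL_b$. Thus $D_{a,b}$ is a derivation of $H$. As
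\[
D_{a,b}(c)=c(ab)-a(cb)=[c,a,b],
\]
we get $D_{a,b}\in\dd$ and (T3). Finally, $[L_a,L_b]=D_{b,a}-D_{a,b}\in\dd$, and $[D,L_c]=L_{D(c)}$ for $D\in\dd$. Evaluation at $1$ shows that the sum $\dd+L_T$ is direct and that $a\mapsto L_a$ is injective.
\end{proof}

This triple system is the \emph{tangent algebra} of the loop. A bialgebra homomorphism preserves products and primitive elements, so it restricts to a homomorphism of tangent algebras.

\subsection{Exponential coordinates.}\label{sub:exp}
For $x\in T_N$ let
\[
\exp(x):=e^{L_x}(1)=1+x+\tfrac1{2!}xx+\tfrac1{3!}x(xx)+\cdots\in H_A.
\]
By \eqref{eq:coder}, this element is group-like.

\begin{lemma}\label{lem:phi}
The map $\phi_x:=e^{-L_x}L_{\exp(x)}$ is an algebra automorphism of $H_A$, and $\phi_x(y)=\cosh(X)y$ for $y\in T_A$. Here $X^2y=[y,x,x]$.
\end{lemma}
\begin{proof}
If $P=L_{g_1}\cdots L_{g_n}$ with all $g_i$ group-like, then $L_{P(1)}^{-1}P$ is an automorphism, by \eqref{eq:inner} and induction on $n$. For $\tau=\ep_1+\dots+\ep_n$ we have
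\[
e^{\tau L_x}=L_{1+\ep_1x}\cdots L_{1+\ep_nx}.
\]
Hence $\psi(t):=L_{\exp(tx)}^{-1}e^{tL_x}$ becomes an automorphism at $t=\tau$. Now $\psi(t)$ is a polynomial in $t$, because $N$ is nilpotent. So for $u,v\in H$, the polynomial $\psi(t)(uv)-\psi(t)(u)\,\psi(t)(v)\in H_A[t]$ vanishes at $\tau$. In characteristic zero $1,\tau,\dots,\tau^n$ are linearly independent, and $n$ is arbitrary, so this polynomial is zero. Therefore $\phi_x=\psi(1)^{-1}$ is an automorphism.

By commutativity,
\[
\phi_x(y)=e^{-L_x}\bigl(y\exp(x)\bigr)=e^{-L_x}L_ye^{L_x}(1)=\bigl(e^{-\ad L_x}L_y\bigr)(1).
\]
By Proposition~\ref{prop:tangent}, the terms $(\ad L_x)^nL_y$ with $n$ odd lie in $\dd$ and so kill $1$, while those with $n$ even equal $L_{X^ny}$.
\end{proof}

\begin{theorem}\label{thm:normal}
For all $x,y\in T_N$ we have $\exp(x)\exp(y)=\exp(x*y)$.
\end{theorem}
\begin{proof}
Put $y':=\cosh(X)y$. By Lemma~\ref{lem:phi}, $\phi_x(\exp(y))=\exp(y')$. By Lemma~\ref{lem:action}(2), applied to $\dd\oplus L_T$, there is $d\in\dd_N$ with $e^{L_x}e^{L_{y'}}=e^{L_{x*y}}e^d$. Hence
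\[
\exp(x)\exp(y)=e^{L_x}\phi_x(\exp(y))=e^{L_x}e^{L_{y'}}(1)=e^{L_{x*y}}e^d(1)=\exp(x*y).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:natural}
The formal map $\theta(x):=\pi_T\exp(x)$ is an isomorphism of formal loops $(T,*)\to(T,\cdot)$, natural in $(T,\cdot)$.
\end{corollary}
\begin{proof}
Since $\exp(x)=\gamma(\theta(x))$, the theorem says that $\theta(x)\cdot\theta(y)=\theta(x*y)$. The linear term of $\theta$ is the identity, so $\theta$ is invertible. Naturality holds because every bialgebra homomorphism $f$ satisfies $f(\exp(x))=\exp(f(x))$.
\end{proof}

\section{Identities in commutative automorphic Lie triple systems}
\label{sec:triples}

From now on $T$ is any vector space with a trilinear product satisfying (T1)--(T3). By (T1) and (T2), $[a,b,\cdot\,]=R_{b,a}-R_{a,b}$, which is a derivation. We can thus form the standard embedding \cite{Ja51}, the graded Lie algebra
\[
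\g:=\Der(T)\oplus T,\qquad [D,a]:=D(a),\qquad [a,b]:=[a,b,\cdot\,],
\]
with the usual bracket on $\Der(T)$. In it $[[a,b],c]=[a,b,c]$.

Since a test algebra $A$ is finite-dimensional, $\Der(T)_A$ is the Lie algebra of all $A$-linear derivations of $T_A$. The two lemmas below, and their proofs, apply without change to $T_A\subseteq\g_A$.

\begin{lemma}\label{lem:powers}
Let $x\in T$ and $S:=X^2|_T=R_{x,x}$. Then
\begin{enumerate}
\item $[Xa,X^2b]=0$ for all $a,b\in T$, and
\item $S^n\in\Der(T)$ for all $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any derivation $D$ satisfies $[D,R_{a,b}]=R_{Da,b}+R_{a,Db}$. The derivations $R_{x,x}$ and $R_{x,b}$ both kill $x$, so
\[
R_{x,Sb}=[R_{x,x},R_{x,b}]=-[R_{x,b},R_{x,x}]=0.
\]
This says that $[[a,x],Sb]=0$, which is (1).

The derivations that vanish on $S(T)$ form a Lie algebra, and by (1) it contains $X(T)$. So it contains $[Sa,b]=X[Xa,b]-[Xa,Xb]$. That is, $[Sa,b,Sc]=0$. By (T1) and (T2), every triple product with two entries in $S(T)$ vanishes. Hence the Leibniz expansion of $S^n[a,b,c]$ reduces to $[S^na,b,c]+[a,S^nb,c]+[a,b,S^nc]$.
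\end{proof}

\subsection{Subalgebras with two generators.}

\begin{lemma}\label{lem:metabelian}
The Lie subalgebra $\m\subseteq\g$ generated by two elements $x,y\in T$ is metabelian, that is, its ideal $\m':=[\m,\m]$ is abelian.
\end{lemma}
\begin{proof}
Let $c:=[x,y]$. The ideal $\m'$ is spanned by the elements $wc$, where $w$ is a word in $X,Y$ of length $|w|\ge0$. We prove that $[uc,vc]=0$ by induction on $n=|u|+|v|$. The case $n=0$ is trivial.

By the induction hypothesis, $XY-YX=\ad c$ kills $vc$ for $|v|<n$. So if $|w|\le n$, the element $wc$ does not depend on the order of the letters of $w$. Next, let $|u|+|v|=n-1$. Applying $X$ to $[uc,vc]=0$ gives $[Xuc,vc]=-[uc,Xvc]$, and likewise for $Y$. Moving one letter at a time we obtain
\begin{equation}\label{eq:move}
[uc,vc]=(-1)^{|u|}[c,uvc]\qquad\text{for } |u|+|v|=n.
\end{equation}
It remains to show that $[c,wc]=0$ for $w=X^iY^j$ with $i+j=n$.

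If $n$ is even, \eqref{eq:move} gives $[wc,c]=[c,wc]$, so this bracket is zero. If $n$ is odd, we may assume $i>j$, exchanging $x$ and $y$ if necessary. Then $wc=X^2b$ with $b\in T$: take $b=X^{i-2}Y^jc$ if $i\ge2$, and $b=y$ if $(i,j)=(1,0)$. Thus $[c,wc]=[Xy,X^2b]=0$ by Lemma~\ref{lem:powers}(1).
\end{proof}

\section{Formal integration}
\label{sec:integration}

We show that $(T,*)$ is a commutative automorphic formal loop with tangent algebra $T$. Let $G$ be the group attached to $\g=\Der(T)\oplus T$ in Section~\ref{sub:star}.

\subsection{$(T,*)$ is left automorphic.}

\begin{proposition}\label{prop:aut}
For $x,y\in T_N$, the map $l(x,y)$ is an automorphism of $(T_N,*)$.
\end{proposition}
\begin{proof}
The operator $d_x:=\log\cosh(X)$ on $T_A$ is a polynomial in $X^2$ without constant term. By Lemma~\ref{lem:powers}(2) it lies in $\Der(T)_N$, and so
\[
x*z=(e^xe^{d_x})\circ z\qquad\text{for all } z\in T_N.
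\]
Thus every left multiplication, and hence $l(x,y)$, is the action of an element of $G$. Since $l(x,y)$ fixes $0$, Lemma~\ref{lem:action}(1) shows that it is the restriction of $e^{\ad d}$ for some $d\in\Der(T)_N$. It is therefore linear and preserves the triple product, so it preserves $*$.
\end{proof}

\subsection{$(T,*)$ is commutative.}

\begin{proposition}\label{prop:comm}
For $x,y\in T_N$ we have $x*y=\frac14\bigl(Z(2x,2y)+Z(2y,2x)\bigr)$. In particular, $x*y=y*x$.
\end{proposition}
\begin{proof}
Put $p:=2y$ and $q:=2e^{-2X}y$, so that $2e^{-X}\cosh(X)y=\frac12(p+q)$. Then
\[
e^xe^{2\cosh(X)y}e^x=e^{2x}e^{(p+q)/2},\qquad e^{2x}e^p=e^{2x}e^{2y},\qquad e^{2x}e^q=e^{2y}e^{2x}.
\]
Let $\m$ be the Lie subalgebra generated by $x$ and $y$. Then $q-p\in\m'$. By Lemma~\ref{lem:metabelian}, a Lie monomial in elements of $\m$ vanishes if two of its entries lie in $\m'$. So $u\mapsto Z(2x,p+u)$ is an affine map on $\m'$. Affine maps preserve midpoints, whence
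\[
2(x*y)=Z\bigl(2x,\tfrac{p+q}2\bigr)=\tfrac12\bigl(Z(2x,p)+Z(2x,q)\bigr)=\tfrac12\bigl(Z(2x,2y)+Z(2y,2x)\bigr).\qedhere
\]
\end{proof}

\subsection{The equivalence of categories.}
By Propositions~\ref{prop:aut} and \ref{prop:comm}, $T\mapsto(T,*)$ is a functor from commutative automorphic Lie triple systems to commutative automorphic formal loops. We compute the tangent algebra of $(T,*)$. By Proposition~\ref{prop:comm},
\[
x*y=x+y+\tfrac13\bigl([y,x,x]+[x,y,y]\bigr)+(\text{terms of degree}\ge5).
\]
In the Hopf algebra of $(T,*)$, the element $\pi_T(a(bc))$ is the coefficient of $\ep_1\ep_2\ep_3$ in
\[
\ep_1a*(\ep_2b*\ep_3c)=\ep_1a*(\ep_2b+\ep_3c),
\]
namely $\frac13([a,b,c]+[a,c,b])$. By Proposition~\ref{prop:tangent}, $a(bc)-b(ac)$ lies in $T$. Using (T1) and (T2), we get
\[
a(bc)-b(ac)=\tfrac13\bigl([a,b,c]+[a,c,b]-[b,a,c]-[b,c,a]\bigr)=[a,b,c].
\]
So integrating and then taking the tangent algebra returns $T$, and it clearly returns each homomorphism as well. The composition in the other order is naturally isomorphic to the identity by Corollary~\ref{cor:natural}. This proves the theorem stated in the introduction. \qed

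\section{The coefficients of the Baker-Campbell-Hausdorff formula}
\label{sec:bch}

In a metabelian Lie algebra, $X$ and $Y$ commute on the derived algebra. Hence there is a series $f\in\mathbb Q[[s,t]]$ such that
\begin{equation}\label{eq:f}
\tfrac14\bigl(Z(2x,2y)+Z(2y,2x)\bigr)=x+y+f(X,Y)[x,y]
\end{equation}
holds, degree by degree, in every metabelian Lie algebra over $\mathbb Q$. To find $f$, we use the metabelian Lie algebra of $2\times2$ matrices over $\mathbb Q[[s,t]]$ with zero second row. Take
\[
x=\begin{pmatrix}s&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}t&t\\0&0\end{pmatrix}.
\]
Then $[x,y]=stE_{12}$, and $X$, $Y$ multiply the matrix unit $E_{12}$ by $s$, $t$ respectively. With $r:=2(s+t)$,
\[
e^{2x}e^{2y}=\begin{pmatrix}e^r&e^{2s}(e^{2t}-1)\\0&1\end{pmatrix},\qquad
e^{2y}e^{2x}=\begin{pmatrix}e^r&e^{2t}-1\\0&1\end{pmatrix}.
\]
Taking the logarithm of such a matrix multiplies its upper right entry by $r/(e^r-1)$. So the upper right entries in \eqref{eq:f} give
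\[
t+st\,f(s,t)=\frac{(s+t)(e^{2s}+1)(e^{2t}-1)}{2(e^r-1)}=\frac{s+t}2-\frac{(e^{2s}-e^{2t})(s+t)}{2(e^{2(s+t)}-1)}.
\]
The right-hand side is an odd series in $(s,t)$, and hence so is $f$.

For $i,j\ge1$ with $i+j$ odd, let $[a,b;i,j]$ be the left-normed iterated triple product of $a$, $b$, then $i-1$ copies of $a$, then $j-1$ copies of $b$. For instance, $[a,b;2,3]=[[a,b,a],b,b]$. In $\g$ we have $[x,y;i,j]=-Y^{j-1}X^{i-1}[x,y]$, so the coefficient of this term in \eqref{eq:f} is that of $s^it^j$ in $-st\,f(s,t)$. Theorem~\ref{thm:normal}, Proposition~\ref{prop:comm} and Lemma~\ref{lem:metabelian}, applied to $x=sa$ and $y=tb$ over $\field[s,t]/(s,t)^n$ for all $n$, now give the following result.

\begin{theorem}\label{thm:bch}
Let $H$ be the Hopf algebra of a commutative automorphic formal loop, and let $a,b$ be elements of its tangent algebra. In $H[[s,t]]$ we have
\[
\exp(sa)\exp(tb)=\exp\Bigl(sa+tb+\sum_{\substack{i,j\ge1\\ i+j\text{ odd}}}\beta_{i,j}\,s^it^j\,[a,b;i,j]\Bigr),
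\]
where
\[
\sum_{i,j\ge1}\beta_{i,j}s^it^j=\frac{t-s}2+\frac{(e^{2s}-e^{2t})(s+t)}{2(e^{2(s+t)}-1)}.
\]
\end{theorem}

On both sides of the first identity, the coefficient of $s^it^j$ lies in the $(i+j)$th power of the augmentation ideal of $H$. We may thus put $s=t=1$ in the completion of $H$. For the triple system freely generated by $a$ and $b$, this is the formula of \cite[Section~5]{GP18}.

\begin{remark}\label{rem:baer}
The series $f$ can also be read off from the metabelian Baker-Campbell-Hausdorff formula in Kurlin's paper \cite[Theorem~1.1]{Ku07}. Its odd part appears there, for another purpose, in the proof of Proposition~4.4.

Formula \eqref{eq:sym} has a group-theoretic form. Put $g=e^{2x}$, $h=e^{2y}$ and $e^u=h^{-1}g^{-1}hg$, so that $u\in\m'$ and $hg=ghe^u$. The midpoint argument of Proposition~\ref{prop:comm} gives $e^{2(x*y)}=ghe^{u/2}$. This is the operation of Baer \cite{Ba57}, studied as a loop product by Greer \cite{Gr14}. Greer and Raney \cite{GR20} proved that it is automorphic on split metabelian groups of odd order. A statement of that kind would not replace Proposition~\ref{prop:aut}, since the automorphic law involves four variables and Lemma~\ref{lem:metabelian} only two.
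\end{remark}

\end{document}
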